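# The diameter of weighted random graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Lelarge determined the first-order asymptotics of the typical distance, the flooding time and the diameter of a sparse random graph with given degrees and i.i.d. exponential edge weights. We give a short proof of their theorem, for every minimum degree. A growing ball is contracted to a single vertex, and the estimates come from explicit test functions of the degree of that vertex. The proof uses no 2-core, no coupling with a branching process and no variance computation. It also slightly weakens the moment assumption on the degrees.

*MSC:* 60C05, 05C80. *Keywords:* first-passage percolation, weighted diameter, random graphs.

## 1. Introduction and main results

When each link of a network takes a random time to cross, the time for a message to travel between two nodes is a first-passage distance. On a sparse random graph with exponential crossing times, both the typical and the largest such distance are of order $\log n$. The constants differ, because a few vertices are unusually hard to leave.

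Janson [10] found this effect on the complete graph, and Ding, Kim, Lubetzky and Peres [9] analyzed it on random regular graphs. For graphs with given degrees, typical distances were studied by Bhamidi, van der Hofstad and Hooghiemstra [6]. The largest distances were studied by Amini, Draief and Lelarge [2] and by Amini and Lelarge [4]. This paper gives a simpler proof of the main theorem of [4].

In a multigraph $G$ with edge weights $w_e\ge0$, let $\operatorname{dist}_w(a,b)=\operatorname{dist}_w(a,b;G)$ be the least total weight of a path from $a$ to $b$, or $\infty$ if there is none. The *flooding time* $\operatorname{flood}_w(a,G)$ is the largest finite distance from $a$. The *diameter* is $\operatorname{diam}_w(G)=\max_a\operatorname{flood}_w(a,G)$.

### 1.1. Random graphs with given degree sequence

For each $n$, let $(d_i)_1^n$ be positive integers with even sum $m$. Give vertex $i$ exactly $d_i$ half-edges and match all the half-edges uniformly. The result is the configuration multigraph $G^*(n,(d_i)_1^n)$. Conditioned to be simple, it is the uniform simple graph $G(n,(d_i)_1^n)$ with these degrees.

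**Condition 1.1.** There is a probability distribution $(p_k)_{k\ge1}$ such that

1. $|\{i:d_i=k\}|/n\to p_k$ for every $k$;
2. $n^{-1}\sum_i d_i^2\to\sum_k k^2p_k<\infty$.

In [4] the second assumption is that $\sum_i d_i^{2+\delta}=O(n)$ for some $\delta>0$, which implies ours by uniform integrability. Under Condition 1.1 we also have $m/n\to\mu:=\sum_k kp_k$.

### 1.2. Main results

Put
$$q_k=\frac{(k+1)p_{k+1}}{\mu}\quad(k\ge0),\qquad \nu=\sum_k kq_k,\qquad \phi(z)=\sum_k q_kz^k,$$
and assume $\nu>1$. Then $\phi$ is strictly convex and has a unique fixed point $\lambda$ in $[0,1)$. We have $\phi(z)>z$ on $[0,\lambda)$ and $\phi(z)<z$ on $(\lambda,1)$, and $\lambda_*:=\phi'(\lambda)<1$.

**Theorem 1.2** (Amini and Lelarge [4]). *Assume Condition 1.1 and $\nu>1$. Suppose that the minimum degree $d=\min_i d_i$ does not depend on $n$ and that $p_d>0$. Set*
$$\Gamma=\begin{cases}1-\lambda_*,&d=1,\\ 2(1-q_1),&d=2,\\ d,&d\ge3.\end{cases}$$
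*Give the edges of $G_n=G(n,(d_i)_1^n)$ i.i.d. rate one exponential weights, and let $a,b$ be independent uniform vertices. Conditionally on $a$ and $b$ being connected,*
$$\frac{\operatorname{dist}_w(a,b)}{\log n}\xrightarrow{p}\frac1{\nu-1}.\tag{1.1}$$
*Conditionally on $a$ lying in the largest component,*
$$\frac{\operatorname{flood}_w(a,G_n)}{\log n}\xrightarrow{p}\frac1{\nu-1}+\frac1\Gamma.\tag{1.2}$$
*Without conditioning,*
$$\frac{\operatorname{diam}_w(G_n)}{\log n}\xrightarrow{p}\frac1{\nu-1}+\frac2\Gamma.\tag{1.3}$$

**Remark 1.3.** Write $\alpha=\nu-1$ and $\kappa=1-\lambda_*$. If $d=1$, then $q_0>0$ and so $\lambda>0$. If $d\ge2$, then $\lambda=0$ and $\lambda_*=q_1$, which vanishes for $d\ge3$. Hence $\Gamma=d\kappa$ in all three cases.

The case $d\ge3$ is treated in [2], and by Mountford and Saliba [13] for more general weights with an exponential tail. To our knowledge, the only earlier proof covering $d\le2$ is that of [4]. There, the growth of a ball is divided into two phases and compared with i.i.d. degree sequences, and slow vertices are found by the second moment method. For $d=1$, that proof also uses augmented 2-cores and treats tree components separately. None of these steps is needed below. The consequence for Erdős–Rényi graphs is derived in the Appendix.

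### 1.3. Overview of the proof and organization of the paper

In Section 2 we grow a ball by contracting it to a vertex. What remains is again a weighted configuration model, so the operation can be repeated from other vertices. The degree $s$ of the contracted ball has a generator $\mathcal L$ with
$$\mathcal Lz^s\approx sz^{s-1}(\phi(z)-z).$$

Section 3 derives the upper bounds from the test function
$$(s+1)^{-r}+A(x^s-\lambda^s),$$
with $x$ slightly larger than $\lambda$. The first term captures growth at rate $\alpha$. The second captures the cost $e^{-\Gamma t}$ of staying small without dying out. Their sum controls the whole growth of the ball, whether or not its component is large.

Section 4 proves the lower bounds. A test function satisfying the reverse inequality shows that slow balls are not too rare, and we contract balls one after another until two slow ones appear.

Several ideas come from earlier work.

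- Growing balls to size about $\sqrt n$ until they meet goes back to [7]. It is used for this problem in [9, 2, 4], as is the observation that an early cycle costs a factor of about $1/n$.
- Pairing a half-edge only when its clock rings is a known form of the exploration; see, for example, [1].
- For Markov branching processes, the formula for $\mathcal Lz^s$ is exact and classical, as is the eigenfunction $s\lambda^{s-1}$ [5]. Our differences of powers are perturbations of that eigenfunction. Slow growth of branching processes is studied in [3], and through negative moments in [14].

What we add is the use of these test functions directly on the graph, together with repeated contraction for the lower bound.

We quote two facts about random graphs. Neither concerns distances.

**(F1)** If $m=\Theta(n)$ and $\sum_i d_i^2=O(n)$, then $\liminf_n\mathbb P(G^*(n,(d_i)_1^n)\text{ is simple})>0$ (Janson [11]).

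**(F2)** Under Condition 1.1 with $\nu>1$, there is $c>0$ such that $G_n$ has a component with at least $cn$ vertices with probability tending to one (Molloy and Reed [12]; in this generality, [8, Theorem 1]).

By (F1), an event of probability $o(1)$ for the multigraph has probability $o(1)$ for $G_n$. By (F2), this remains true under the conditionings in (1.1) and (1.2). We therefore work with the weighted multigraph $G=G^*(n,(d_i)_1^n)$.

**Basic notation.** "W.h.p." means with probability $1-o(1)$, and $x\wedge y=\min(x,y)$. We write $\operatorname{Exp}(s)$ for the exponential law of rate $s$. Inequalities are asserted for all sufficiently large $n$.

## 2. First passage percolation in $G^*(n,(d_i)_1^n)$

A *state* is a finite set of vertices, each carrying a set of half-edges, with an even number of half-edges in total. The *weighted configuration model* on a state is a uniform matching of these half-edges, with i.i.d. $\operatorname{Exp}(1)$ weights on the resulting edges.

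### 2.1. The exploration process

Let $H$ be a weighted multigraph with a root $a$. Each half-edge at the root reduces the weight of its edge at unit speed, so a loop at the root shrinks at speed two. When the weight of an edge reaches zero, that edge is removed, and we call this a *step*. If its other endpoint is a vertex $v\ne a$, then $v$ is *absorbed*: it disappears, and its remaining half-edges pass to the root. Ties have probability zero in our setting.

Let $H_t$ be the graph at time $t$, and let $S_t$ be the degree of its root. Between steps, every self-avoiding path from the root to another vertex shortens at unit speed. A step changes no distance. Hence
$$\operatorname{dist}_w(a,v;H)=t+\operatorname{dist}_w(a,v;H_t)\qquad\text{for each vertex }v\ne a\text{ of }H_t,\tag{2.1}$$
and a vertex $v\neq a$ is absorbed at time $\operatorname{dist}_w(a,v;H)$ if this is finite.

Distances between surviving vertices never increase, and distinct components never merge. The degree $S$ reaches zero exactly when every edge of the root's component has been removed.

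**Lemma 2.1.** *Let $H$ be a weighted configuration model with $m'$ half-edges, of which $s\ge1$ are at the root. The first step occurs after an $\operatorname{Exp}(s)$ time. Independently of this time, it removes a uniform half-edge of the root and a uniform one of the other $m'-1$ half-edges.*

*Given the time and the removed pair, the resulting graph is the weighted configuration model on the new state. Given that no step has occurred by a fixed time $t$, the graph $H_t$ is the weighted configuration model on the original state.*

*Proof.* Condition on the matching. An edge $e$ with $j_e\in\{1,2\}$ half-edges at the root is due to vanish at time $w_e/j_e\sim\operatorname{Exp}(j_e)$, and $\sum_e j_e=s$. So the first step occurs at an $\operatorname{Exp}(s)$ time and, independently, removes $e$ with probability $j_e/s$. By memorylessness, the remaining weights are i.i.d. $\operatorname{Exp}(1)$. The same holds for the weights at time $t$ if no step has yet occurred.

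The law of the time does not depend on the matching. The removed edge is distributed as the edge containing a uniform root half-edge, chosen independently of the matching. In a uniform matching, the partner of that half-edge is uniform, and given this pair the rest of the matching is uniform. ∎

By iteration, the state evolves as a finite continuous-time Markov chain. Suppose we stop at a step chosen according to the history of this chain, or at a fixed time if that comes first. Given the history, the current graph is then a weighted configuration model, and we may continue from a new root.

### 2.2. The law of a step

Call a state *early* if it can be reached from the initial state of $G$ in at most $n/\log n$ steps, made from any roots.

A step changes the root degree from $s$ to $s+\xi-1$. Here $\xi=k$ if a vertex of degree $k+1$ is absorbed, and $\xi=-1$ if a loop is removed. If the state has $m'$ half-edges and $u'_k$ non-root vertices of degree $k$, then
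$$\mathbb P(\xi=k)=\frac{(k+1)u'_{k+1}}{m'-1}\quad(k\ge0),\qquad \mathbb P(\xi=-1)=\frac{s-1}{m'-1}.\tag{2.2}$$
In an early state $m'-1\ge n/2$, so a step absorbs a given vertex $v$ with probability at most $2\deg(v)/n$.

On functions of the root degree, the generator of the chain is
$$\mathcal Lf(s)=s\,\mathbb E\big[f(s+\xi-1)-f(s)\big],\qquad \mathcal Lf(0)=0.$$
It depends on the state through the law of $\xi$.

**Lemma 2.2.** *Uniformly over early states and roots of degree $s\geq1$, the law of $\xi$ converges to $(q_k)$ in total variation. For each fixed $z\in(0,1)$, and with the same uniformity,*
$$\mathcal Lz^s=sz^{s-1}\big(\phi(z)-z+o(1)\big).\tag{2.3}$$

*Proof.* A step removes two half-edges and affects at most two vertices. Thus $m'=\mu n+o(n)$, and $u'_k=p_kn+o(n)$ for each fixed $k$. By (2.2), $\mathbb P(\xi=k)\to q_k$ for each $k\ge0$. Since $\sum_kq_k=1$, the convergence holds in total variation. Finally, $\mathcal Lz^s=sz^{s-1}(\mathbb Ez^\xi-z)$ and $0\le z^\xi\le1/z$. ∎

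We use two elementary tools. First, let $\theta\in\mathbb R$ and let $\rho$ be a bounded stopping time. If $\mathcal Lf\le-\theta f$ in every state visited before $\rho$, then Dynkin's formula gives
$$\mathbb E\big[e^{\theta\rho}f(S_\rho)\big]\le f(S_0).\tag{2.4}$$
The same holds with both inequalities reversed.

Second, steps occur at rate $S_t$. The probability that the first $k$ steps occur by time $t$, each from a root degree at most $D$, is therefore at most
$$\mathbb P(\operatorname{Poisson}(Dt)\ge k)\le e^{2Dt-k}.\tag{2.5}$$

## 3. Proof of the upper bound

Fix $\varepsilon>0$ and put
$$N=\lceil\sqrt n\log n\rceil,\quad M=\lceil n^{2/3}\rceil,\quad t_0=\Big(\frac1{2\alpha}+\varepsilon\Big)\log n,\quad t_1=\Big(\frac1\Gamma+\varepsilon\Big)\log n.$$
Explore $G$ from a vertex $a$. Let $T_a$ be the first time at which $S=0$, or $S\ge N$, or $M$ steps have been made. All states up to this time are early. Call $a$ *small* if $S_{T_a}=0$ and *large* if $S_{T_a}\ge N$.

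The upper bounds follow from two propositions, which are proved in Section 3.2.

**Proposition 3.1.** *W.h.p., $\operatorname{dist}_w(a,b)\le T_a+T_b+1$ for all large vertices $a$ and $b$.*

**Proposition 3.2.** *Uniformly in $a$,*
$$\mathbb P(T_a>t_0)=o(1)\qquad\text{and}\qquad\mathbb P(T_a>t_0+t_1)=o(1/n).$$

### 3.1. The three upper bounds

By Proposition 3.2, w.h.p. $T_a\le t_0+t_1$ for all $a$. By (2.5), the probability that a given $a$ satisfies this bound but is neither small nor large is at most
$$e^{2N(t_0+t_1)-M}=o(1/n).$$
So w.h.p. every vertex is small or large.

The component of a small vertex $a$ has at most $M$ edges and lies within distance $T_a$ of $a$. Together with Proposition 3.1, this shows that w.h.p.
$$\operatorname{dist}_w(a,b)\le T_a+T_b+1\quad\text{for all connected }a,b,\tag{3.1}$$
and
$$\text{at most one component of $G$ has more than $M$ edges.}\tag{3.2}$$

In (3.1), bound $T$ by $t_0$ at a uniformly chosen endpoint and by $t_0+t_1$ at an arbitrary endpoint. W.h.p., the distance between two uniform vertices (if finite), the flooding time and the diameter are then at most
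$$2t_0+1,\qquad 2t_0+t_1+1,\qquad 2t_0+2t_1+1,$$
respectively. Since $\varepsilon$ is arbitrary, these are the upper bounds in (1.1)–(1.3).

### 3.2. Proof of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* Fix $a\ne b$ and explore from $a$ until $T_a$. If $b$ is absorbed, then $\operatorname{dist}_w(a,b)\le T_a$. Otherwise, explore the resulting graph from $b$. Stop when $a$ is absorbed or when one of the three conditions defining $T_b$ is met.

Until it absorbs $a$, the second exploration makes the same steps at the same times as the exploration of $G$ from $b$. Indeed, the only surviving edges altered by the first exploration now end at $a$, and their weights have only decreased. So if we stop by absorbing $a$, we do so by time $T_b$, and (2.1) gives $\operatorname{dist}_w(a,b)\le T_a+T_b$.

In the remaining case we stop at time $T_b$ with a weighted configuration model $G'$, and
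$$\operatorname{dist}_w(a,b;G)=T_a+T_b+\operatorname{dist}_w(a,b;G').$$
If $a$ and $b$ are large, both have degree at least $N$ in $G'$. Reveal the partner and the weight of an unrevealed half-edge of $a$, and do this $\lfloor N/2\rfloor$ times. Each time, at least $N/2$ half-edges of $b$ are still available. So the revealed edge goes to $b$ and has weight at most $1$ with conditional probability at least $(1-e^{-1})N/(2m)$.

The probability that this never happens is at most $\exp(-\Omega(\log^2n))=o(n^{-2})$. A union bound over $a$ and $b$ finishes the proof. ∎

The next lemma is the main estimate.

**Lemma 3.3.** *Let $j\in\{1,d\}$, $0<\theta<j\kappa$ and $r>\theta/\alpha$. There is a bounded function $f$, independent of $n$, such that $f(s)\ge(s+1)^{-r}$ for all $s\ge0$, and*
$$\mathcal Lf(s)\le-\theta f(s)$$
*in every early state with root degree $s\ge j$.*

*Proof.* As $x\downarrow\lambda$, we have $(x-\phi(x))/(x-\lambda)\to\kappa$. Fix $x\in(\lambda,1)$ and $\theta'$ with
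$$\theta<\theta'<j\,\frac{x-\phi(x)}{x-\lambda}.$$
Let $g(s)=x^s-\lambda^s$ if $\lambda>0$, and $g(s)=x^s$ if $\lambda=0$. For $s\ge j$,
$$sx^{s-1}(x-\lambda)\ge j\,g(s).$$
If $\lambda>0$, then $j=d=1$ and this is the mean value theorem. If $\lambda=0$, the left side equals $s\,g(s)$. Now use (2.3), together with $\phi(\lambda)=\lambda<x$, to get
$$\mathcal Lg(s)=-sx^{s-1}\big(x-\phi(x)+o(1)\big)\le-\theta'g(s)\qquad(s\ge j).\tag{3.3}$$

Next let $h(s)=(s+1)^{-r}$. Since $r\alpha>\theta$, we can fix $B$ with $r\big(\sum_k(k\wedge B)q_k-1\big)>\theta$. As $h$ is decreasing, Taylor's formula gives, for $s\ge3$,
$$\frac{\mathcal Lh(s)}{h(s)}\le s\,\mathbb E\Big[\Big(1+\frac{(\xi\wedge B)-1}{s+1}\Big)^{-r}-1\Big]=-r\big(\mathbb E[\xi\wedge B]-1\big)+O(1/s).$$
The implied constant depends only on $r$ and $B$. By Lemma 2.2, there is a constant $s_0$ such that $\mathcal Lh(s)\le-\theta h(s)$ for $s>s_0$. For $s\le s_0$ we have $\mathcal Lh(s)+\theta h(s)\le s_0+\theta$, because $0<h\le1$.

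Choose $A>0$ so that $A(\theta'-\theta)g(s)\ge s_0+\theta$ for $1\le s\le s_0$, and put $f=h+Ag$. By (3.3), for all $s\ge j$,
$$\mathcal Lf+\theta f\le(\mathcal Lh+\theta h)-A(\theta'-\theta)g\le0.\qquad∎$$

*Proof of Proposition 3.2.* We apply Lemma 3.3 twice, each time with $r=\theta(1/\alpha+\varepsilon)$. For this choice,
$$e^{\theta t_0}f(s)\ge e^{\theta t_0}N^{-r}=n^{\theta\varepsilon/2-o(1)}\qquad(s<N).\tag{3.4}$$

First take $j=1$ and $\theta=\kappa/2$. By (2.4) with $\rho=T_a\wedge t_0$ and by (3.4),
$$\mathbb P(T_a>t_0)\le n^{-\kappa\varepsilon/5}.\tag{3.5}$$
This proves the first claim. Since $f$ is bounded, the same estimate holds for the time remaining until $T_a$, starting from any state reached before $T_a$.

Now take $j=d$, and choose $\theta<\Gamma$ with $\theta(1/\Gamma+\varepsilon)>1$. Then $e^{-\theta t_1}=o(1/n)$. Let $\sigma$ be the first time at which $S<d$, and put $\rho=\sigma\wedge T_a\wedge(t_0+t_1)$. On the event $\{T_a>t_0+t_1,\ \sigma>t_1\}$, one of the following holds:

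- $\rho=t_0+t_1$ and $S_\rho<N$;
- $\rho=\sigma>t_1$ and $S_\rho<d$.

In both cases $e^{\theta\rho}f(S_\rho)\ge d^{-r}e^{\theta t_1}$, using (3.4) in the first. By (2.4), this event has probability $o(1/n)$.

It remains to bound the probability of $\{T_a>t_0+t_1,\ \sigma\le t_1\}$. This event is empty if $d=1$. If $d\ge2$, absorbing a vertex never decreases $S$. So $S$ can first fall below $d$ only by the removal of a loop when $S\le d+1$. By (2.2), such steps occur at rate $O(1/n)$ before $T_a$, and hence
$$\mathbb P(\sigma\le t_1,\ \sigma<T_a)=O(t_1/n).$$
The strong Markov property at $\sigma$ and (3.5) bound the remaining probability by $O(t_1/n)\,n^{-\kappa\varepsilon/5}=o(1/n)$. ∎

## 4. Proof of the lower bound

Fix $\varepsilon\in(0,1/3)$ and put
$$K=\lceil\log^2n\rceil,\quad \ell=\lceil\log\log n\rceil,\quad t_2=\frac{1-3\varepsilon}{\alpha}\log n,\quad t_3=\frac{1-3\varepsilon}{\Gamma}\log n.$$
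For a state, let $Q=\sum_v\deg(v)(\deg(v)-1)$. Its initial value $Q_0$ satisfies $Q_0/m\to\nu$. Call a state *good* if it is reached in at most $n/(2\log n)$ steps and $Q\le Q_0+n/\log n$.

Call an exploration *slow* if $1\le S_t<K$ for all $t\le t_3$ and it makes fewer than $K^2$ steps by time $t_3$.

The next two propositions are proved in Section 4.2. Their estimates are uniform over the states and vertices concerned.

**Proposition 4.1.** *In the weighted configuration model on a good state, the following hold.*

1. *If $u\ne v$ have degrees at most $2K$, then w.h.p. $\operatorname{dist}_w(u,v)>t_2$.*
2. *If $u$ has degree at least $\ell$, then w.h.p. its component has more than $M$ edges.*

**Proposition 4.2.** *There is $c>0$ such that, in any state reached in at most $n/(2\log n)$ steps, the exploration from a vertex of degree $d$ is slow with probability at least $cn^{-1+2\varepsilon}$.*

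### 4.1. The three lower bounds

Two uniform vertices $a,b$ are w.h.p. distinct and of degree at most $K$. Proposition 4.1(1), applied to the initial state, gives the lower bound in (1.1).

For the other two bounds, condition on $a$, with $d_a\le K$. Since $\nu>1$, we can fix $k_0\ge3$ with $p_{k_0}>0$. A *trial* in the current graph has two parts.

1. Take the vertex of smallest label among those of degree $d$ other than $a$. Explore from it for time $t_3$, abandoning the trial as soon as the exploration fails to be slow.
2. Continue for $\ell$ more steps, abandoning the trial after any step that does not absorb a vertex of degree $k_0$.

A trial that is not abandoned is a *success*. Its root then has degree between $\ell$ and $2K$. Every trial makes at most $2K^2$ steps, each from a root degree at most $2K$.

Run trials one after another, keeping all the contractions. Stop at the second success or after $\lfloor n^{1-\varepsilon}\rfloor$ trials. The total number of steps is at most $R=2K^2n^{1-\varepsilon}$, and
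$$RK=o(n/\log n).\tag{4.1}$$
Since $p_d>0$, a vertex of degree $d$ is therefore always available, and Proposition 4.2 always applies. We check that three events hold w.h.p.

*There are two successes.* By Proposition 4.2 and Lemma 2.2, each trial succeeds, given the past, with probability at least
$$cn^{-1+2\varepsilon}(q_{k_0-1}/2)^\ell=n^{-1+2\varepsilon-o(1)}.$$
Comparison with a binomial variable of mean $n^{\varepsilon-o(1)}$ proves the claim. Call the two successful roots $u$ and $v$, in that order. They are distinct because $\ell>d$.

*Neither $a$ nor $u$ is absorbed.* The degree of a non-root vertex does not change. So each step absorbs $a$ with probability at most $4K/n$, and the same holds for $u$ after its trial. By (4.1), the total probability is $o(1)$.

*The final state is good.* Removing a loop does not increase $Q$. Absorbing a vertex of degree $k$ into a root of degree $s$ changes $Q$ by
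$$2(s-2)(k-2)-2\le2s(k-1).$$
By (2.2), the positive part of the change in one step thus has conditional mean at most $4KQ/(m'-1)$. This is $O(K)$ as long as $Q\le Q_0+n/\log n$. Sum these positive parts over all steps, up to and including the first one that violates this bound, if any. The sum has mean $O(RK)=o(n/\log n)$. By Markov's inequality, w.h.p. no step violates the bound.

Now condition on a history in which these three events hold. The final graph $G'$ is a weighted configuration model on a good state. By Proposition 4.1(1), w.h.p. both $\operatorname{dist}_w(a,v;G')$ and $\operatorname{dist}_w(u,v;G')$ exceed $t_2$.

No trial increased a distance. By (2.1), each successful trial reduced all finite distances from its root to the other surviving vertices by at least $t_3$. Hence w.h.p.
$$\operatorname{dist}_w(a,v;G)\ge t_2+t_3,\qquad \operatorname{dist}_w(u,v;G)\ge t_2+2t_3.\tag{4.2}$$

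By Proposition 4.1(2), w.h.p. the components of $u$ and $v$ have more than $M$ edges in $G'$, and hence in $G$. By (3.2), there is then w.h.p. a unique component with more than $M$ edges, and it contains vertices $u,v$ satisfying (4.2).

This statement passes to $G_n$ by (F1). There the component in question is w.h.p. the largest one, by (F2). Since $\varepsilon$ is arbitrary, the lower bounds in (1.2) and (1.3) follow.

### 4.2. Proof of Propositions 4.1 and 4.2

*Proof of Proposition 4.1.* (1) Explore from $u$. Put $J=\lceil n^{1-\varepsilon}\rceil$, and let $\zeta\le\infty$ be the time of the $J$th step. All states up to $\zeta$ are early. Non-root vertices keep their degrees until they disappear, so before $\zeta$,
$$\mathbb E\xi\le\frac{Q_0+n/\log n}{m'-1}=\nu+o(1).$$
Thus $f(s)=s$ satisfies $\mathcal Lf\le\alpha_nf$ for a deterministic sequence $\alpha_n\to\alpha$. By (2.4), $\mathbb E[S_t\mathbf 1_{t<\zeta}]\le2Ke^{\alpha_nt}$. The expected number of steps up to time $t_2\wedge\zeta$ is therefore
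$$\int_0^{t_2}\mathbb E[S_t\mathbf 1_{t<\zeta}]\,dt\le n^{1-3\varepsilon+o(1)}=o(J).$$
So w.h.p. $\zeta>t_2$. The first $J$ steps absorb $v$ with probability at most $4KJ/n=o(1)$. Hence w.h.p. $v$ is not absorbed by time $t_2$.

(2) Fix $x\in(\lambda,1)$. By (2.3), $\mathcal Lx^s\le0$ in early states. Apply (2.4) with $\theta=0$, stopping at the $M$th step or at time $t$, and let $t\to\infty$. This shows that $S$ reaches zero within $M$ steps with probability at most $x^\ell=o(1)$. ∎

*Proof of Proposition 4.2.* Let $\theta=\Gamma(1-2\varepsilon)/(1-3\varepsilon)$, so that $\theta>\Gamma$ and $e^{-\theta t_3}=n^{-1+2\varepsilon}$. We construct a function $\psi$ with values in $[0,1]$, independent of $n$ and decaying at least exponentially, such that
$$\psi(0)=0,\qquad\psi(d)>0,\qquad \mathcal L\psi\ge-\theta\psi\ \text{ in early states.}\tag{4.3}$$

If $d\ge2$, take $\psi(s)=\mathbf 1_{s=d}$. Then $\mathcal L\psi(d)=-d\,\mathbb P(\xi\ne1)=-\Gamma+o(1)$, and $\mathcal L\psi\ge0$ elsewhere.

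If $d=1$, then $\lambda>0$, and $(\phi(x)-x)/(\lambda-x)\to\kappa=\Gamma$ as $x\uparrow\lambda$. We can therefore choose first $x$ and then $y$ such that
$$0<x<y<\lambda,\qquad \phi(x)-x<\theta(y-x).$$
Take $\psi(s)=y^s-x^s$. Since $\phi(y)>y$, (2.3) gives $\mathcal Ly^s\ge0$. By (2.3) again and the mean value theorem,
$$\mathcal L\psi(s)\ge-sx^{s-1}\big(\phi(x)-x+o(1)\big)\ge-\theta sx^{s-1}(y-x)\ge-\theta\psi(s).$$
This establishes (4.3) for every $d$.

Let $\rho$ be the earliest of $t_3$, the exit time of $S$ from $[1,K)$, and the time of step number $K^2$. The reversed form of (2.4), together with $\psi(0)=0$ and (2.5), gives
$$\psi(d)\,n^{-1+2\varepsilon}\le\mathbb E\psi(S_\rho)\le\mathbb P(\text{slow})+\sup_{s\ge K}\psi(s)+e^{2Kt_3-K^2}.$$
The last two terms are $o(1/n)$, so the proposition holds with $c=\psi(d)/2$. ∎

This completes the proof of Theorem 1.2.

## Appendix. The random graphs $G(n,p)$ and $G(n,m)$

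We recover the Erdős–Rényi result of [4]. Let $G_n$ be $G(n,p)$ or $G(n,m)$, where $m$ now counts edges, with mean degree tending to $\gamma\in(1,\infty)$. Give it i.i.d. $\operatorname{Exp}(1)$ weights, and let $\lambda_*<1$ solve $\lambda_*e^{-\lambda_*}=\gamma e^{-\gamma}$. Then
$$\frac{\operatorname{diam}_w(G_n)}{\log n}\xrightarrow{p}\frac1{\gamma-1}+\frac2{1-\lambda_*}.$$

Indeed, the degree frequencies converge in probability to the Poisson$(\gamma)$ law. Since $\mathbb E\sum_id_i^3=O(n)$, the empirical second moment converges in probability too. Realize the graphs on one probability space. Every subsequence then has a further subsequence along which all these limits hold almost surely.

Delete the isolated vertices and condition on the degrees. Along the further subsequence, the remaining graph is uniform with a degree sequence satisfying Condition 1.1. It has $\Theta(n)$ vertices, $d=1$, $\nu=\gamma$ and $\phi(z)=e^{-\gamma(1-z)}$, so that $\phi'(\lambda)=\gamma\lambda=\lambda_*$. The proof of Theorem 1.2 applies equally along subsequences, and bounded convergence removes the conditioning.
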